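# Linear differential equations of least order for matrix product ensembles

Claude

*Autonomous unpublished manuscript*

## Abstract

The eigenvalue densities and resolvents of the Jacobi and Laguerre ensembles satisfy linear differential equations of order three when $\beta=2$ and five when $\beta=1,4$. We extend this to the squared singular values of a product of $m$ rectangular Ginibre or truncated Haar matrices, for every $m$ and every rational $\beta=2p/q$. The equation has order $\binom{m+p}{p}\binom{m+q}{q}-1$, and we prove that this is the least order valid for all matrix sizes. For $m\geq2$ and irrational $\beta$, no equation of bounded order and degree exists. As applications, we obtain 1-point recursions for real and quaternionic Wishart products, and we find the least orders for the antisymmetrised and Hermitised matrix product ensembles.

## 1 Introduction

Rahman's thesis [17, Thrms. 2.1, 2.2], following [18], gives linear differential equations for the eigenvalue densities and resolvents of the Jacobi ensembles with $\beta=1,2,4$. Their order does not depend on the matrix size. The derivation uses Selberg correlation integrals and applies whenever $\beta$ or $4/\beta$ is even. Such integrals are not available for general matrix products, which the thesis studies through loop equations instead, asking in §4.4.2 whether 1-point recursions exist for them. Here we derive differential equations for products directly, from sums over partitions.

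### 1.1 Product ensembles

Put $\kappa=\beta/2>0$. The box $(i,j)$ of a partition has *content* $c=(j-1)-\kappa(i-1)$, and we write $(v)_\lambda=\prod_{\square\in\lambda}(v+c)$. Let $P_\lambda$ be the Jack polynomial with parameter $1/\kappa$ [14, §VI.10].

Fix integers $L\geq M\geq N$ and $x\in[0,\infty)^N$. The Dixon–Anderson map replaces $n$ points $x_i$ by the $n-1$ roots of $\sum_i\gamma_i\prod_{j\neq i}(u-x_j)$, where $\gamma$ has the Dirichlet$(\kappa,\ldots,\kappa)$ distribution. A *truncation step* appends $L-N$ zeros to $x$, applies this map $L-M$ times, and deletes $M-N$ zeros. By [16, §6], the outcome $x'$ satisfies
$$\mathbb E\,P_\lambda(x')=P_\lambda(x)\,(\kappa M)_\lambda/(\kappa L)_\lambda \tag{1.1}$$
for every $\lambda$ with at most $N$ rows.

As $L\to\infty$, the Jack moments of $\kappa Lx'$ tend to $P_\lambda(x)(\kappa M)_\lambda$. In degree $k$ the limiting moments grow at most like $C^kk!$, so $\kappa Lx'$ converges in law. We call the limit a *Ginibre step*. For the same reason, both steps are weakly continuous in $x$.

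**Definition 1.1.** Let $N_0=N$ and $N_1,\ldots,N_m\geq N$. A *product ensemble* is obtained by applying $m$ independent steps to $(1,\ldots,1)$. The $l$-th step has $M=N_l$ and is either a Ginibre step or a truncation step with $L=L_l\geq\max(N_{l-1},N_l)$. We call the $N_l$ and $L_l$ the *sizes*.

For $\beta=1,2,4$, this is the law of the squared singular values of a product $T_m\cdots T_1$ of independent real, complex, or quaternionic matrices (see [10], [1]). Here $T_l$ is an $N_l\times N_{l-1}$ Ginibre matrix, or a block of that size in an $L_l\times L_l$ Haar matrix. The case $m=1$ gives the Laguerre and Jacobi $\beta$ ensembles.

### 1.2 Main results

Let $\rho$ be the eigenvalue density, $m_k=\int x^k\rho(x)\,dx$ the spectral moments, and $W_1(x)=\int\rho(y)(x-y)^{-1}dy$ the resolvent. Differential operators have polynomial coefficients and act on $\rho$ as a distribution on $\mathbb R$. The *degree* of an operator is the largest degree in $x$ of a coefficient.

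**Theorem 1.2.** *Fix $m\geq1$ and the type of each step. In (i) and (ii), let $\beta=2p/q$ with $p,q$ coprime, and set*
$$R=\binom{m+p}{p}\binom{m+q}{q}-1.$$

*(i) There is an operator $\mathcal D$ of order $R$, with coefficients polynomial in $x$ and the sizes, such that for all sizes $\mathcal D\rho=0$ and $\mathcal DW_1$ is a polynomial in $x$.*

*(ii) Fix $r<R$ and $D\in\mathbb N$. The sizes for which $\rho$ is annihilated by a non-zero operator of order at most $r$ and degree at most $D$ lie in a proper algebraic subset.*

*(iii) If $\beta$ is irrational and $m\geq2$, the conclusion of (ii) holds for every $r$.*

Thus $R=m(m+2)$ for complex matrices, while for real and quaternionic matrices
$$R=\tfrac12m(m^2+4m+5)=5,\,17,\,39,\ldots.$$
At $m=1$ we recover the orders three and five of [17].

**Corollary 1.3.** *Let $\beta$ be rational, let all steps be Ginibre steps, and let each $N_l$ be an affine function of $N$ with positive slope. Then $m_k=\sum_{l\geq0}M_{k,l}N^{mk+1-l}$, and there is a non-trivial 1-point recursion*
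$$\sum_{i,j}\gamma_{ij}(k)M_{k+i,\,l+j}=0\qquad(k\geq k_0)$$
*with finitely many polynomials $\gamma_{ij}$, each of degree at most $R$.*

The last result concerns the three products of [17, Defns. 1.10–1.12]:
$$\mathcal W_m=G_m^\dagger\cdots G_1^\dagger G_1\cdots G_m,\quad \mathcal J_m=G_m^T\cdots G_1^TJG_1\cdots G_m,\quad \mathcal H_m=G_m^\dagger\cdots G_1^\dagger HG_1\cdots G_m.$$
The $G_l$ are $N_{l-1}\times N_l$ Ginibre matrices, complex in $\mathcal W_m$ and $\mathcal H_m$, and real of even dimensions in $\mathcal J_m$. The matrix $J$ is the standard symplectic form and $H$ is a GUE matrix. For $\mathcal J_m$ and $\mathcal H_m$, let $\rho$ be the density of the squared moduli of the non-zero eigenvalues.

**Theorem 1.4.** *Let $d=m+1$, $2m+1$, $2m+2$ for $\mathcal W_m$, $\mathcal J_m$, $\mathcal H_m$, respectively, and let each $N_l$ be an affine function of $N$ with positive slope. Then $\rho$ is annihilated by an operator of order $d^2-1$ with coefficients polynomial in $x$ and $N$. For each $D$, only finitely many $N$ admit a non-zero annihilator of lower order and degree at most $D$.*

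In particular, the least orders for the $(N,N)$ antisymmetrised and Hermitised Laguerre ensembles are $8$ and $15$. Comparing powers of $N$ gives the 1-point recursions sought in [17, §4.4.2].

### 1.3 Earlier work and outline

The equations for $m=1$ have recently been used to obtain edge expansions [9]. For products, loop equations were derived in [4], [5], [17]. At $\beta=2$, the existence of 1-point recursions falls within the theory of Chaudhuri and Do [3], so the new content there is the exact order. Their approach rests on sums of Schur functions and does not cover real or quaternionic products.

Several ideas used below are known. That a rational $\beta$ confines Jack expansions to a fat hook goes back to Ha [11]; see [6] for the related hypergeometric functions. Our relations are of Nekrasov type [15], [2] and rest on identities of Kerov [12]. The algebra of the fat hook is due to Sergeev and Veselov [19]. Binomial coefficients like those in $R$ occur as ranks of Selberg-type difference systems [20].

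Section 2 reduces the problem to recurrences for sums over partitions. Section 3 proves the upper bound and Section 4 the lower bound. Section 5 proves Theorem 1.4.

## 2 Spectral Moments as Sums over Partitions

### 2.1 Moments and recurrences

Set $d=m+1$ and $a_r=\kappa N_{r-1}$ for $1\leq r\leq d$. Set $b_l=\kappa L_l$ for each of the $m'\leq m$ truncation steps. Define
$$A(u)=\prod_r(u+a_r),\qquad B(u)=\prod_l(u+b_l),$$
$$h(\lambda)=\prod_{\square\in\lambda}(\mathrm{arm}+\kappa\,\mathrm{leg}+1)(\mathrm{arm}+\kappa\,\mathrm{leg}+\kappa),\qquad \omega(\lambda)=\frac1{h(\lambda)}\prod_{\square\neq(1,1)}c\ \prod_{\square\in\lambda}\frac{A(c)}{B(c)}.$$

By [14, §VI.10], setting every power sum equal to $v/\kappa$ gives
$$P_\lambda=(v)_\lambda\Big/\prod(\mathrm{arm}+\kappa\,\mathrm{leg}+\kappa), \tag{2.1}$$
and the Cauchy identity gives
$$\prod_i(1-zx_i)^{-v}=\sum_\lambda z^{|\lambda|}P_\lambda(x)\,(v)_\lambda\Big/\prod(\mathrm{arm}+\kappa\,\mathrm{leg}+1).$$
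Differentiating at $v=0$ and averaging with (1.1) and (2.1), we obtain
$$m_k=k\sum_{|\lambda|=k}\omega(\lambda),\qquad k\geq1. \tag{2.2}$$
We regard (2.2) as a rational function of $a,b$. To evaluate it at given sizes, one first sets $a_1=\kappa N$, which removes the partitions with more than $N$ rows.

For a sequence $(m_k)$ in a field $K$ of characteristic zero, let $\delta\leq\infty$ be the least $r$ for which there is a non-trivial recurrence
$$\sum_{j=0}^Jc_j(k)\,m_{k+j}=0\quad(k\geq k_0),\qquad c_j\in K[k],\quad\deg c_j\leq r. \tag{2.3}$$
Put $\Phi=\sum_{k\geq1}m_kz^k$ and $\theta=z\,d/dz$. Comparing coefficients shows that $\delta$ is the dimension of the $K(z)$-span of $\Phi,\theta\Phi,\theta^2\Phi,\ldots$ in $K((z))/K(z)$. It is unchanged by extending $K$. We use three elementary facts.

**(a)** If an operator has order at most $r$ and degree at most $D$, then multiplying it on the left by $x^r$ puts it in the form $\sum_{j=0}^{D+r}c_j(-x\frac{d}{dx}-1)\,x^j$ with $\deg c_j\leq r$. If it annihilates $\rho$, then (2.3) holds with $k_0=1$. Conversely, if $\rho$ has compact support, then (2.3) implies that $x^{k_0}\sum_jc_j(-x\frac d{dx}-1)\,x^j$ annihilates $\rho$.

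**(b)** For fixed $r,J,k_0$, a recurrence exists exactly when all maximal minors of the matrix $(k^im_{k+j})$ vanish. Its rows are indexed by $k\geq k_0$ and its columns by $(i,j)$. Hence, when the $m_k$ are polynomials in the parameters, specialisation cannot increase $\delta$. Moreover, if $\delta>r$ for indeterminate $a,b$, then by (a) the sizes in Theorem 1.2(ii) are zeros of one non-zero minor or poles of its entries.

**(c)** As $b_l\to\infty$, the quantity $b_l^km_k$ tends to the moment with step $l$ replaced by a Ginibre step. Taking the leading coefficient in $b_l$ of the corresponding recurrence shows that this replacement cannot increase $\delta$.

It therefore suffices to prove lower bounds on $\delta$ when $B=1$. The irrational case can be settled at once.

*Proof of Theorem 1.2(iii).* Suppose (2.3) holds with $B=1$, $c_j\in\mathbb R[k,a]$, and $c_0\neq0$. Take integers $0<i<n$ and $0<j<n'$, and specialise
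$$a_1=\kappa n,\qquad a_2=-n',\qquad a_3=\kappa i-j.$$
Distinct boxes have distinct contents. So $\omega(\lambda)\neq0$ exactly when $\lambda$ avoids the boxes $(n+1,1)$, $(1,n'+1)$, and $(i+1,j+1)$. There is a unique largest such $\lambda$, of size $k=in'+(n-i)j$. Thus $m_k\neq0$ and all later moments vanish, which forces $c_0(k,a)=0$ whenever $k\geq k_0$.

The map $(n,n',i,j)\mapsto(a_1,a_2,a_3,k)$ has Jacobian $\pm\kappa\,(n'-j+\kappa(n-i))\neq0$. These points are therefore Zariski dense, so $c_0=0$, a contradiction. Hence $\delta=\infty$, and (b), (c) finish the proof. ∎

### 2.2 Polynomial functions of partitions

From now on, $\kappa=p/q$. The box $(q+1,p+1)$ has content zero, so $\omega$ is supported on the *fat hook* $\{\lambda:\lambda_{q+1}\leq p\}$. Let
$$t_n(\lambda)=\kappa n\sum_{\square\in\lambda}c^{\,n-1}\quad(n\geq1),\qquad\Lambda=\mathbb Q[t_1,t_2,\ldots],\qquad\deg t_n=n.$$
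Let $\Lambda_+$ be the ideal generated by the $t_n$. For a polynomial $\varphi(u)=\sum\varphi_nu^n$, write $t[\varphi]=\sum_{n\geq1}\varphi_nt_n$.

The ring $\Lambda$ is the algebra of shifted symmetric functions. We identify its top-degree terms with symmetric functions through $t_n=\kappa p_n$, where $p_n$ is the power sum. We quote three results, with the numbering of the arXiv version of [19].

**(F1)** ([13]; see [19, §3].) There are $P^*_\mu\in\Lambda$ with top-degree term $P_\mu$ such that $P_\mu^*(\lambda)=0$ unless $\mu\subseteq\lambda$, and $P_\mu^*(\mu)=\prod(\mathrm{arm}+\kappa\,\mathrm{leg}+1)$. They depend rationally on $\kappa$, with no pole at any $\kappa>0$.

**(F2)** ([19, Thrm. 2].) The span $I$ of the $P_\mu$ with $\mu$ outside the fat hook is the kernel of the homomorphism
$$t_n\mapsto\kappa\sum_{i=1}^q\xi_i^n-\sum_{j=1}^p\zeta_j^n. \tag{2.4}$$

**(F3)** ([19, Thrm. 3], used only for transcendental $\kappa$.) Give the fat hook the coordinates $\xi_i=\lambda_i$ for $i\leq q$ and $\zeta_j=\max(\lambda_j'-q,0)$ for $j\leq p$. Put
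$$v_{ij}=\xi_i-j+\kappa(\zeta_j+q-i).$$
Suppose a polynomial is symmetric in the $\xi_i-\kappa i$ and in the $\kappa\zeta_j-j$, and is unchanged by $(\xi_i,\zeta_j)\mapsto(\xi_i+1,\zeta_j-1)$ wherever $v_{ij}=-1$. Then it is the restriction of a shifted symmetric function.

### 2.3 Relations between averages

For $f\in\Lambda$, define
$$\langle f\rangle=\sum_{\lambda\neq\emptyset}\omega(\lambda)f(\lambda)z^{|\lambda|}.$$
Then $\langle t_1\rangle=\kappa\Phi$ and $\kappa\theta\langle f\rangle=\langle t_1f\rangle$. By (F1),
$$\langle P_\mu^*\rangle=0\qquad\text{for $\mu$ outside the fat hook}. \tag{2.5}$$

Further relations come from
$$G_\lambda(u)=\frac1u\prod_{\square\in\lambda}\Big(1+\frac{\kappa}{(u-c-1)(u-c+\kappa)}\Big).$$
The poles of $G_\lambda(u)$ are simple and lie at the contents of the addable boxes. Those of $1/G_\lambda(u+1-\kappa)$ are simple and lie at the contents of the removable boxes. If $\mu$ is $\lambda$ with a box of content $c$ added, Kerov's formulae [12, Thrm. 6.7, Lemma 7.2] give
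$$\frac1{h(\lambda)}\operatorname*{Res}_{u=c}G_\lambda(u)=-\frac1{h(\mu)}\operatorname*{Res}_{u=c}\frac1{G_\mu(u+1-\kappa)}. \tag{2.6}$$

The expansion of $G_\lambda(u)$ at infinity has coefficients in $\Lambda$, and we denote it by $G(u)$. Let $f^-(u)$ be $f$ with each $t_n$ replaced by $t_n-\kappa nu^{n-1}$. For $j\geq0$, set
$$\mathcal R_j(f)=zf\,[u^{-1}]\,u^{j+1}A(u)G(u)+[u^{-1}]\,\frac{u^jB(u)f^-(u)}{G(u+1-\kappa)}.$$
This vanishes at the empty partition, so it lies in $\Lambda_+[z,a,b]$.

**Lemma 2.1.** *We have $\langle\mathcal R_j(f)\rangle=-zA(0)f(\emptyset)\chi_{j=0}$, where $\chi$ denotes an indicator. Give $u,a_r,b_l$ degree one and $z$ degree $m'+1-d$. For a monomial $f$, the top-degree term of $\mathcal R_j(f)$ is*
$$f\cdot t\big[u^j(zA(u)-uB(u))\big]. \tag{2.7}$$

*Proof.* Write each $[u^{-1}]$ as a sum of residues. Let $\mu$ be $\lambda\neq\emptyset$ with a box of content $c$ added. Then
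$$\omega(\mu)h(\mu)B(c)=\omega(\lambda)h(\lambda)\,cA(c),$$
and $f^-(c)$ evaluated at $\mu$ equals $f(\lambda)$. By (2.6), the residue at $c$ in the first term for $\lambda$ cancels the residue at $c$ in the second term for $\mu$. Only the second term for $\mu=(1)$ remains, and it has the stated value.

Expanding $\log uG(u)$ gives
$$uG(u)=1+\sum_{n\geq1}t_nu^{-n-1}+\cdots,\qquad\frac1{G(u+1-\kappa)}=u+1-\kappa-\sum_{n\geq1}t_nu^{-n}+\cdots,$$
where the omitted terms have degree at most $-2$ and $-1$, respectively. Polynomials in $u$ do not contribute to $[u^{-1}]$, and $f^-(u)-f$ has lower degree than $f$. This gives (2.7). ∎

## 3 Existence of the Differential Equations

### 3.1 A finite-dimensional algebra

Let $\Omega$ be the set of non-zero vectors $w=\kappa n-\bar n$, where $n,\bar n\in\mathbb Z_{\geq0}^d$ have coordinate sums $q$ and $p$. Every such $w$ has coordinate sum zero. Let $e_1,\ldots,e_d$ be the standard basis. Since $p,q$ are coprime, distinct pairs $(n,\bar n)$ give distinct vectors, except that the $d$ pairs $(qe_r,pe_r)$ all give zero. Hence
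$$|\Omega|=R-(d-1). \tag{3.1}$$

For $Q\in\mathbb C[u]$ of degree $d$, let $\mathcal A_Q$ be the quotient of $\Lambda\otimes\mathbb C$ by $I$ and all $t[u^jQ]$ with $j\geq0$. Let $\mathcal A_Q^+$ be the image of $\Lambda_+\otimes\mathbb C$.

**Lemma 3.1.** *(a) The algebra $\mathcal A_{u^d}$ is finite-dimensional.*

*(b) Suppose $Q$ has distinct roots $u_1,\ldots,u_d$. Then $\mathcal A_Q^+$ is a product of at most one copy of $\mathbb C$ for each $w\in\Omega$, on which $t_1=\sum_rw_ru_r$, and of a space of dimension at most $d-1$ annihilated by $t_1$. In particular, $\dim\mathcal A^+_Q\leq R$.*

*Proof.* Since $\kappa q=p$, the map (2.4) sends $t[\varphi]$ to $\kappa\sum\varphi(\xi_i)-\sum\varphi(\zeta_j)$ for every polynomial $\varphi$. By (F2), $I$ is therefore stable under the substitution
$$t_n\mapsto t[\varphi^n]. \tag{3.2}$$
Let $\Pi$ be the rectangle with $q+1$ rows and $p+1$ columns, so that $P_\Pi\in I$. By (2.1), $P_\Pi$ is a non-zero multiple of $(v)_\Pi$ when all $t_n=v$. In particular, its coefficient of $t_1^{|\Pi|}$ is non-zero.

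(a) Consider a zero of $I$ with $t_n=0$ for $n\geq d$, and suppose $t_g$ is its last non-zero coordinate. Applying (3.2) with $\varphi=u^g$ produces the zero $(t_g,0,0,\ldots)$ of $P_\Pi$, which is impossible. So the origin is the only zero, and the Nullstellensatz applies.

(b) The equations $t[u^jQ]=0$ say that $t_n=\sum_rw_ru_r^n$ with $\sum_rw_r=0$. Thus $\mathcal A_Q$ is a quotient of the coordinate ring of this hyperplane. We find its points and then its local rings.

Let $w$ be a point. By (F2), its first $2(p+q)+d$ coordinates $t_n$ lie in the Zariski closure of the image of (2.4). The image is constructible, so they are limits of the values of (2.4) along a sequence of points $(\xi,\zeta)$. Pass to a subsequence along which every coordinate converges in $\mathbb C\cup\{\infty\}$. Let $\sigma$ be the signed measure with mass $\kappa$ at each finite limit of a $\xi_i$ and mass $-1$ at each finite limit of a $\zeta_j$.

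Put $\varphi(u)=\prod(1-u/v)$, with the product over the coordinates $v$ that tend to infinity. Then $\varphi\to1$. For $0\leq j<p+q+d$, the quantity $t[u^j\varphi]$ tends both to $\sum_rw_ru_r^j$ and to the $j$-th moment of $\sigma$. At most $p+q+d$ atoms are involved, so $\sigma=\sum_rw_r\delta_{u_r}$.

By coprimality, no non-empty proper subset of the $p+q$ masses sums to zero. Apply this to the set of finite limits, and to any cluster of limits away from the $u_r$. Either $w=0$, or every coordinate converges to some $u_r$. Hence $w\in\Omega\cup\{0\}$.

For $S\subseteq\{1,\ldots,d\}$, write $w_S=\sum_{r\in S}w_r$. Use (3.2) with $\varphi(u_r)=\chi_{r\in S}$. This shows that in $\mathcal A_Q$,
$$\prod_{i=0}^q\prod_{j=0}^p(w_S+j-\kappa i)=0.$$
This polynomial in $w_S$ has a double root at zero, and its other roots are simple. So $w_S$ is constant in the local ring at any point where $w_S\neq0$.

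At a point of $\Omega$, choose $s$ with $w_s\neq0$. For each $r\neq s$, one of $w_r$ and $w_r+w_s$ is non-zero there, so the local ring is $\mathbb C$. At the origin, all $w_S^2$ vanish in the local ring, and hence so do all $w_rw_s$. Its maximal ideal therefore has square zero and dimension at most $d-1$. The final claim follows from (3.1). ∎

### 3.2 Scaling to large sizes

Introduce an indeterminate $\hbar$ and complex constants $\alpha_r,\nu_r,\gamma_l$, and put
$$a_r=\alpha_r/\hbar+\nu_r,\qquad b_l=\gamma_l/\hbar,\qquad z=\hbar^{\,d-m'-1}y,\qquad s_n=\hbar^nt_n.$$
We call the parameters *generic* if the $\alpha_r,\gamma_l$ are algebraically independent and the $\nu_r$ are rational. The $a_r,b_l$ are then algebraically independent too.

In all cases, assume that $A_0(u)=\prod(u+\alpha_r)$ and $u\prod(u+\gamma_l)$ are coprime. Then
$$Q(u)=yA_0(u)-u\prod_l(u+\gamma_l)$$
is irreducible of degree $d$ over $F=\mathbb C(y)$. Denote its roots by $U_1,\ldots,U_d$, and write $w\cdot U=\sum w_rU_r$. Lemma 3.1 applies over the algebraic closure $\bar F$, which is isomorphic to $\mathbb C$.

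Let $\mathcal O\subset\mathbb C(\hbar,y)$ consist of the functions with no pole along $\hbar=0$. It is a discrete valuation ring with residue field $F$. In $\mathbb C(\hbar)((y))/\mathbb C(\hbar,y)$, let $\mathcal L$ be the $\mathcal O$-span of the $\langle f\rangle$, where $f$ runs over the non-constant monomials in the $s_n$. Let $\mathcal M$ be their $\mathbb C(\hbar,y)$-span. The operator $T=\kappa\hbar\theta$ preserves $\mathcal L$, because $T\langle f\rangle=\langle s_1f\rangle$.

**Proposition 3.2.** *The module $\mathcal L$ is free of finite rank. The space $(\mathcal L/\hbar\mathcal L)\otimes\bar F$ is a quotient of $\mathcal A_Q^+$, written in the variables $s_n$, with $T$ acting as multiplication by $s_1$. Consequently, $\delta\leq\dim\mathcal M\leq R$.*

*Proof.* Multiply $P_\mu^*$ and $\mathcal R_j(f)$ by $\hbar$ raised to their degrees. They become polynomials in the $s_n$, without constant term, with coefficients in $\mathbb C[\hbar,y]$. Their averages vanish in $\mathcal M$, by (2.5) and Lemma 2.1.

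With respect to the degree in $s$ alone, their top terms are $P_\mu$ and $(y-\chi_{m'=m})fs_{d+j}$. By Lemma 3.1(a), the average of any monomial of sufficiently large degree is thus an $\mathcal O$-linear combination of averages of lower degree. So $\mathcal L$ is finitely generated. Being torsion-free, it is free.

Modulo $\hbar$, the same relations become $P_\mu$ and $f\,s[u^jQ]$, by (2.7). These span the ideal defining $\mathcal A_Q$. Finally, $\mathcal M$ is $\theta$-stable and contains $\Phi$. ∎

*Proof of Theorem 1.2(i).* Suppose first that all steps are truncations. Proposition 3.2, with generic parameters, gives a recurrence of degree at most $R$ with coefficients in $\mathbb Q[k,a,b]$. Since $\rho$ is supported in $[0,1]$, fact (a) of §2.1 gives a non-zero annihilator $\mathcal D$ of order at most $R$.

To replace step $l$ by a Ginibre step, substitute $x/(\kappa L_l)$ for $x$ and take the leading coefficient in $L_l$. The resulting operator is non-zero, and it annihilates the limiting density by weak convergence.

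Pairing $\mathcal D\rho=0$ with $y\mapsto1/(x-y)$ shows that $\mathcal DW_1$ is a polynomial. That the order is exactly $R$ follows from part (ii), proved next. ∎

## 4 Minimality of the Order

Throughout this section, $B=1$ and all $\alpha_r\neq0$. Thus $Q=yA_0(u)-u$.

### 4.1 The limit $\hbar\to0$

Near $y=0$, one root of $Q$ is the power series $U=yA_0(0)+\cdots$. The other $d-1$ roots grow like $y^{-1/(d-1)}$ and are permuted cyclically. Since $Q$ is irreducible, its Galois group is doubly transitive. It therefore acts irreducibly on the hyperplane $\sum w_r=0$, with no non-zero fixed vector. This has three consequences.

**(G1)** The map $w\mapsto w\cdot U$ is injective on the hyperplane, since its kernel is a proper invariant subspace.

**(G2)** The orbit of a non-zero $w$ has at least $d$ elements, since it spans the hyperplane and sums to zero.

**(G3)** The derivatives of $U$ span the $(d-1)$-dimensional space $F(U)/F$. Indeed, an operator mapping $U$ into $F$ annihilates every $U_r-U_s$, so it has order at least $d-1$ by (G1).

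**Lemma 4.1.** *For each non-constant monomial $f$ in the $s_n$, we have $\langle f\rangle\in\mathbb C[\hbar][[y]]$. Moreover, $\langle s_n\rangle|_{\hbar=0}=U^n$.*

*Proof.* After scaling, Lemma 2.1 reads
$$\langle fs_{j+1}\rangle=y\langle f\,s[u^jA_0]\rangle+\hbar y\langle g_1\rangle+\hbar\langle g_2\rangle+\chi_{j=0,\,f=1}\;y\prod_r(\alpha_r+\hbar\nu_r).$$
Here $g_1,g_2\in\mathbb C[\hbar][s]$ have no constant term, and $\deg g_2<\deg(fs_{j+1})$. Induction on the power of $y$, and then on the degree, proves the first claim.

Put $\pi_0=1$ and $\pi_n=\langle s_n\rangle|_{\hbar=0}$. Taking $f=1$ gives
$$\pi_{j+1}=y\sum_n\pi_{n+j}\,[u^n]A_0(u).$$
This determines the $\pi_n$ as power series, and $\pi_n=U^n$ is a solution. ∎

*Proof of Corollary 1.3.* Take $\hbar=1/N$. Lemma 4.1 shows that the polynomial $m_k$ has degree at most $mk+1$ in $N$. Proposition 3.2 gives a recurrence (2.3) of degree at most $R$ with coefficients polynomial in $N$. Now compare powers of $N$. ∎

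Let $\mathcal V=\mathcal O\cdot\mathbb C[\hbar][[y]]$. Setting $\hbar=0$ is a ring homomorphism $\mathcal V\to\mathbb C((y))$ commuting with $\theta$. It is non-zero on the units of $\mathcal O$, so $\mathcal V\cap\mathbb C(\hbar,y)=\mathcal O$. We obtain a map
$$\lim:\mathcal V/\mathcal O\to\mathbb C((y))/F,$$
and $\mathcal L\subseteq\mathcal V/\mathcal O$ by Lemma 4.1.

**Lemma 4.2.** *Let $\mathcal L'$ be $\mathcal L$, or the sum of two such modules with the same $\alpha$. Let $\Psi\in\mathcal L'$ have limit a non-zero constant multiple of $U$. Let $\mathcal N$ be the $\mathbb C(\hbar,y)$-span of the $\theta^j\Psi$, let $\mathcal K=\mathcal N\cap\mathcal L'$, and let $\tau$ be the rank of $T$ on $\mathcal K/\hbar\mathcal K$. Then*
$$\dim\mathcal N\geq\tau+d-1.$$
*If all $\alpha_r>0$, then $\tau>0$.*

*Proof.* The space $\mathcal K/\hbar\mathcal K$ has dimension $\dim\mathcal N$ and embeds in $\mathcal L'/\hbar\mathcal L'$. The map $\lim$ annihilates $\hbar\mathcal K$ and $T\mathcal K$, so
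$$\dim_F\lim\mathcal K\leq\dim\mathcal N-\tau.$$

Let $\psi(v)=\prod_{w\in\Omega}\big(1-v/(w\cdot U)\big)\in F[v]$. By Proposition 3.2 and Lemma 3.1(b), $T\psi(T)$ annihilates $\mathcal L'/\hbar\mathcal L'$. Hence, for $g\in\mathcal K$, the element $\theta\psi(T)g$ lies in $\mathcal K$, and its limit is $\theta\lim g$. So $\lim\mathcal K$ is $\theta$-stable. It contains $U$, and (G3) gives the inequality.

Now let all $\alpha_r>0$ and suppose $\tau=0$. Then $\theta$ preserves $\mathcal K$, and a basis of $\mathcal K$ gives a first order differential system with coefficients in $\mathcal O$.

The reduction in Proposition 3.2 divides only by $y$. So $\mathcal N$ lies in the span of a finitely generated, $\theta$-stable $\mathbb C(\hbar)[y,y^{-1}]$-module, which is free. For all but finitely many complex values of $\hbar$, the solutions of our system are therefore rational combinations of solutions of a system with no singularity in $\mathbb C^*$. Their monodromy along a small circle about any $y_0\neq0$ is trivial.

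By continuity, the same holds at $\hbar=0$. It then holds for the subquotient $F(U)/F$, whose solutions include the $U_r-U_s$. Since $\sum_r U_r\in F$, no root of $Q$ branches over $\mathbb C^*$. But $u/A_0(u)$ has a positive maximum on $(0,\infty)$, and this value is a branch point. Hence $\tau>0$. ∎

### 4.2 A factorisation

For $f,g\in\Lambda$, define
$$X_f=\sum_\mu\frac{(p)_\mu\prod_r(a_r+p)_\mu}{h(\mu)}f(\mu)z^{|\mu|},\qquad Y_g=\sum_\eta\frac{(-p)_\eta\prod_r(a_r-p)_\eta}{h(\eta)}g(\eta)z^{|\eta|}.$$
The factor $(p)_\mu$ is non-zero exactly when $\mu$ has at most $q$ rows. The factor $(-p)_\eta$ is non-zero exactly when $\eta$ has at most $p$ columns.

**Lemma 4.3.** *Every product $X_fY_g$ belongs to $\mathcal M$.*

*Proof.* Suppose $\lambda$ lies in the fat hook and contains the $q\times p$ rectangle. It then consists of that rectangle, a partition $\mu$ to its right, and a partition $\eta$ below it. In the notation of (F3), put
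$$\Delta=\prod_{i\leq q,\ j\leq p}(v_{ij}+1)(v_{ij}+\kappa).$$
This is the contribution of the rectangle to $h(\lambda)$, so $h(\lambda)=\Delta\,h(\mu)h(\eta)$. If instead $\lambda_q<p$, then $v_{q,\lambda_q+1}=-1$, so $\Delta=0$.

For the moment, let $\kappa$ vary with $p,q$ fixed. The expression $\Delta f(\mu)g(\eta)$ is a polynomial in $\xi,\zeta,\kappa$ with the symmetries required in (F3). If $v_{ij}=-1$, the move in (F3) changes $v_{ij}$ to $-\kappa$, so this polynomial vanishes at both points. For transcendental $\kappa$, it is therefore a finite combination of the $P^*$ on the fat hook.

By (F1), the coefficients in that expansion solve a triangular system, and they are rational functions of $\kappa$ with no positive poles. Those that vanish at a transcendental value vanish identically. So the expansion remains finite at $\kappa=p/q$, and $\Delta f(\mu)g(\eta)$ is the restriction of an element of $\Lambda_+$.

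Inside $\lambda$, the contents of $\mu$ and $\eta$ are shifted by $p$ and by $-\kappa q=-p$. The average of this element is thus $Cz^{pq}X_fY_g$, where
$$C=\prod_{\square\neq(1,1)}c\ \prod_\square A(c),$$
with both products over the rectangle. Coprimality gives $C\neq0$. ∎

### 4.3 Linear independence

Let $\ell\nmid pq$ be a prime, and let $\mathbb Z_{(\ell)}$ be the ring of rational numbers with denominator prime to $\ell$.

**Lemma 4.4.** *If $g$ is a monomial in the $t_n$ and $k<\ell$, then $[z^k]Y_g\in\mathbb Z_{(\ell)}[a]$.*

*Proof.* Let $S$ be a symmetric polynomial in the $k$ contents, with coefficients in $\mathbb Z_{(\ell)}[a]$. The residues of $1/G_\mu$ sum to $-\kappa|\mu|$, so (2.6) gives
$$\kappa k\sum_{|\mu|=k}\frac{S(c_1,\ldots,c_k)}{h(\mu)}=\sum_{|\lambda|=k-1}\frac{[u^{-1}]\,S(c_1,\ldots,c_{k-1},u)\,G_\lambda(u)}{h(\lambda)}.$$
The numerator on the right is a symmetric polynomial in $k-1$ contents over the same ring. Since $\kappa k$ is a unit, the claim follows by induction on $k$. ∎

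**Proposition 4.5.** *For generic parameters, $\dim\mathcal M\geq|\Omega|$.*

*Proof.* For each $w\in\Omega$, we choose $a$ so that $X_f$ terminates exactly and $Y_g$ terminates modulo a large prime. A linear relation among the products then imposes one condition for each $w$.

*Step 1: choice of parameters.* Fix $w=\kappa n-\bar n\in\Omega$ and number the coordinates so that $w_1\leq\cdots\leq w_d$. Then $w_1<0<w_d$, so $\bar n_1>0$ and $n_d>0$. Hence
$$i_r:=n_1+\cdots+n_{r-1}<q,\qquad\bar j_r:=\bar n_{r+1}+\cdots+\bar n_d<p.$$
Choose integers $E_1>\cdots>E_d>0$, with large gaps, such that
$$E_r\equiv-pi_r\pmod q,\qquad E_r\equiv1+q\bar j_r\pmod p.$$
Such vectors $E$ are Zariski dense. For a large prime $\ell\equiv1\pmod p$, set
$$a_r=-p-\frac{E_r}q,\qquad\bar a_r=a_r+\frac\ell q,\qquad j_r=\frac{E_r+pi_r}q,\qquad\bar i_r=\frac{\ell-E_r-2pq+q\bar j_r}p.$$
The $j_r$ are decreasing positive integers, and the $\bar i_r$ are increasing positive integers.

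*Step 2: termination.* Contents are distinct within the first $q$ rows. There, $a_r+p+c$ vanishes exactly at the box $(i_r+1,j_r+1)$. So at the parameters $a$, the weight in $X_f$ is non-zero exactly when $\mu\subseteq\mu^*$, where $\mu^*$ has $n_r$ rows of length $j_r$ for each $r$.

Likewise, within the first $p$ columns, $\bar a_r-p+c$ vanishes exactly at $(\bar i_r+1,\bar j_r+1)$. So at the parameters $\bar a$, the weight in $Y_g$ is non-zero exactly when $\eta\subseteq\eta^*$, where $\eta^*$ has $\bar n_r$ columns of length $\bar i_r$.

The weights in $X_f$ do not depend on $\ell$. For large $\ell$ they lie in $\mathbb Z_{(\ell)}$, and the weight of $\mu^*$ is a unit. The weight of $\eta^*$ is also a unit. Indeed, since $p\bar i_d=\ell-E_d-2pq$, each of its content and hook factors, multiplied by $q$, is a non-zero integer of absolute value less than $\ell$.

Finally,
$$|\mu^*|+|\eta^*|=\ell+\frac1p\sum_{r<d}(w_1+\cdots+w_r)(E_r-E_{r+1})+O(1), \tag{4.1}$$
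where the error is bounded in terms of $p,q$. All the partial sums of $w$ appearing here are negative.

*Step 3: choice of products.* The numbers $f(\mu^*)$ and $g(\eta^*)$ are the values at $a$ and $\bar a$ of polynomials $f^w,g^w\in\mathbb Q[a_1,\ldots,a_d]$ that do not depend on $E$ or $\ell$. For $f=g=t_1$, their linear parts are $-\kappa\,n\cdot a$ and $\bar n\cdot a$. So the homomorphisms $f\otimes g\mapsto f^wg^w$, for $w\in\Omega$, are distinct, and hence linearly independent over $\mathbb Q(a)$.

We can therefore choose $|\Omega|$ pairs of monomials $(f_i,g_i)$ for which the matrix $(f_i^wg_i^w)$ is invertible over $\mathbb Q(a)$.

*Step 4: independence.* Suppose the $X_{f_i}Y_{g_i}$ are dependent modulo rational functions. Then some combination
$$\sum_{j=0}^Jz^j\sum_i\gamma_{ij}(a)X_{f_i}Y_{g_i},\qquad\gamma_{ij}\in\mathbb Z[a], \tag{4.2}$$
with the $\gamma_{iJ}$ not all zero, is a polynomial in $z$.

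Fix $w$. By (4.1), we can take the gaps of $E$ so large that $k=|\mu^*|+|\eta^*|+J<\ell$. For large $\ell$, this $k$ exceeds the degree of the polynomial (4.2). By Lemma 4.4, the series $Y_{g_i}$ at $a$ and at $\bar a$ agree modulo $\ell$ through degree $k$. Taking the coefficient of $z^k$ in (4.2) and cancelling the two unit weights gives
$$\sum_i\gamma_{iJ}(a)f_i^w(a)g_i^w(a)\equiv0\pmod\ell.$$

The left side is a rational number independent of $\ell$, and infinitely many primes $\ell$ are allowed. So it is zero. By Zariski density, it vanishes identically in $a$. This holds for every $w\in\Omega$, which contradicts Step 3. Lemma 4.3 completes the proof. ∎

*Proof of Theorem 1.2(ii).* Take generic parameters. Let $\Omega'$ be the set of $w\in\Omega$ for which $w\cdot U$ is an eigenvalue of $T$ on $\mathcal L/\hbar\mathcal L$. By (G1) and Proposition 3.2, these eigenvalues are non-zero and simple, and
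$$\dim\mathcal M\leq|\Omega'|+d-1.$$
Proposition 4.5 therefore gives $|\Omega\setminus\Omega'|\leq d-1$. The characteristic polynomial of $T$ has coefficients in $F$, so $\Omega\setminus\Omega'$ is a union of Galois orbits. By (G2), it is empty.

Apply Lemma 4.2 with $\Psi=\langle s_1\rangle=\kappa\hbar\Phi$. The module $\mathcal K$ contains $T^j\Psi=\langle s_1^{j+1}\rangle$ for all $j\geq1$. By Lemma 3.1(b) and the Vandermonde determinant, these elements span all the non-zero eigenspaces of $T$ modulo $\hbar$. Hence $\tau=|\Omega|$, and
$$\delta\geq|\Omega|+d-1=R.$$
Facts (b) and (c) of §2.1 finish the proof. ∎

Together with Proposition 3.2, this shows that for generic parameters
$$\mathcal M\text{ has dimension }R\text{ and is spanned by the }\theta^j\Phi. \tag{4.3}$$

## 5 The Antisymmetrised and Hermitised Products

In this section $\kappa=1$, and $m_k(a)$ denotes (2.2) with $B=1$ and $d$ parameters $a_r$. The fat hook consists of ordinary hooks, $R=d^2-1$, and
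$$m_k(a)=\frac1k\sum_{i+j=k-1}\frac{(-1)^j}{i!\,j!}\prod_{r=1}^d\prod_{c=-j}^i(a_r+c). \tag{5.1}$$

### 5.1 Spectral moments

For $\mathcal W_m$, we have $a=(N_0,\ldots,N_m)$.

For $\mathcal J_m$, we use [8, Cor. 1.2], restated in [17, Prop. 1.8]. Up to a constant factor, the squared positive eigenvalues of $\mathrm i\mathcal J_m$ are the squared singular values of a product of $2m$ complex induced Ginibre matrices. These have size $N_0/2$ and parameters $(N_l-N_0)/2$ and $(N_l-N_0-1)/2$. Up to a factor $2C^k$, which does not affect $\delta$, the moments are thus (5.1) with
$$a=\big(\tfrac{N_0}2,\tfrac{N_1}2,\tfrac{N_1-1}2,\ldots,\tfrac{N_m}2,\tfrac{N_m-1}2\big).$$

**Lemma 5.1.** *Let $a^\pm$ consist of the $2m+2$ numbers $N_l/2$ and $(N_l\pm1)/2$ for $0\leq l\leq m$. Then*
$$\mathbb E\operatorname{Tr}\mathcal H_m^{2k}=4^{mk}\big(m_k(a^+)+m_k(a^-)\big).$$

*Proof.* Here $P_\lambda$ is a Schur function. For the GUE with weight $e^{-\operatorname{Tr}H^2}$, its average is $(N_0)_\lambda$ times its value at $p_n=\chi_{n=2}/2$ (see [7]). Each Ginibre factor multiplies the average by $(N_l)_\lambda$.

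Use $p_{2k}=\sum_g(-1)^gP_{(2k-g,1^g)}$. At the above specialisation,
$$\sum_{i,g}P_{(i+1,1^g)}u^iv^g=\frac{e^{(u^2-v^2)/4}-1}{u+v}.$$
So for both $g=2j$ and $g=2j+1$,
$$(-1)^gP_{(2k-g,1^g)}=\frac{(-1)^j}{4^kk!}\binom{k-1}j.$$
Pairing consecutive contents gives
$$(N_l)_{(2k-g,1^g)}=4^k\prod_{c=-j}^{k-1-j}\Big(\frac{N_l}2+c\Big)\Big(\frac{N_l\pm1}2+c\Big),$$
with the upper sign for even $g$. Now compare with (5.1). ∎

**Lemma 5.2.** *For generic parameters, $\mathcal M$ is unchanged when one $a_r$ is increased by one.*

*Proof.* Take $r=1$ and write $Y_1=\sum_jy_jz^j$. By (5.1),
$$\Phi(a+e_1)-\Phi(a)=zA(0)X_1\sum_{j\geq0}\frac{y_jz^j}{a_1-j}.$$
With $y_{-1}=0$, we have
$$\frac{a_1y_j}{a_1-j}=y_j-y_{j-1}\prod_{r\neq1}(a_r-j).$$
So the sum above is a combination of series $Y_g$ with coefficients polynomial in $z$. By Lemma 4.3, $\Phi(a+e_1)$ lies in $\mathcal M$. The claim follows from (4.3). ∎

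### 5.2 Proof of Theorem 1.4

For generic $a$, each of the three moment sequences has $\delta\leq d^2-1$. This follows from Proposition 3.2, together with Lemma 5.2 in the case of $\mathcal H_m$, since $a^+-a^-$ is an integer vector. By fact (b) of §2.1, the bound persists along the given family of sizes.

For the lower bound, take $\hbar=1/N$, so that all $\alpha_r>0$. Apply Lemma 4.2 to $\langle s_1\rangle$ or, for $\mathcal H_m$, to the sum of the two such averages at $a^\pm$. It gives $\tau>0$.

The operator $T$ is diagonalisable modulo $\hbar$, and its non-zero eigenvalues are among the $U_r-U_s$ with $r\neq s$. These are distinct by (G1) and form a single Galois orbit. Hence $\tau\geq d(d-1)$ and $\delta\geq d^2-1$. Facts (a) and (b) give the assertion about operators of lower order.

It remains to pass from the recurrence to the density, since the moments need not determine $\rho$. Write each Gaussian matrix as its Frobenius norm times an independent matrix of norm one. Then
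$$\int x^s\rho(x)\,dx=g(s)\,\hat m(s),$$
where $g$ is a product of gamma functions with $g(s+1)/g(s)$ a polynomial, and $\hat m$ is bounded and analytic for $\operatorname{Re}s>0$.

After division by $g(s)$, the left side of (2.3) is analytic, has polynomial growth, and vanishes at all large integers. By Carlson's theorem, it vanishes identically. Mellin inversion gives the differential equation on $(0,\infty)$, and multiplying by a power of $x$ makes it valid on $\mathbb R$. ∎

## 6 Concluding Remarks and Outlook

The construction is effective. By Proposition 3.2, the operator $\mathcal D$ results from linear elimination among finitely many of the relations (2.5) and $\mathcal R_j(f)$. We have not attempted to display it.

One case of minimality remains open. When $\beta\neq2$, we have shown that $R$ is the least order valid for all sizes. We have not excluded a lower order along a single family, such as products of square matrices. Theorem 1.4 excludes this for Ginibre factors at $\beta=2$, where $\Omega$ is a single Galois orbit. We expect the same conclusion for every rational $\beta$.

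## Bibliography

[1] A. Ahn and E. Strahov. Product matrix processes with symplectic and orthogonal invariance via symmetric functions. arXiv:2007.11979.

[2] A. Borodin, V. Gorin, and A. Guionnet. Gaussian asymptotics of discrete β-ensembles. *Publ. Math. IHÉS*, 125:1–78, 2017.

[3] A. Chaudhuri and N. Do. Generalisations of the Harer–Zagier recursion for 1-point functions. *J. Algebr. Comb.*, 2021. arXiv:1812.11885.

[4] S. Dartois and P. J. Forrester. Schwinger–Dyson and loop equations for a product of square Ginibre random matrices. *J. Phys. A*, 53:175201, 2020.

[5] S. Dartois and A. A. Rahman. Combinatorics and loop equations for antisymmetrised and Hermitised matrix product ensembles. arXiv:2609.36332.

[6] P. Desrosiers and D.-Z. Liu. Selberg integrals, super hypergeometric functions and applications to β-ensembles of random matrices. arXiv:1109.4659.

[7] P. Di Francesco and C. Itzykson. A generating function for fatgraphs. *Ann. Inst. H. Poincaré Phys. Théor.*, 59:117–139, 1993.

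[8] P. J. Forrester, J. R. Ipsen, D.-Z. Liu, and L. Zhang. Orthogonal and symplectic Harish-Chandra integrals and matrix product ensembles. *Random Matrices: Theory Appl.*, 8:1950015, 2019.

[9] P. J. Forrester, A. A. Rahman, and B.-J. Shen. Edge density expansions for the classical Gaussian and Laguerre ensembles. arXiv:2603.22974.

[10] V. Gorin and A. W. Marcus. Crystallization of random matrix orbits. arXiv:1706.07393.

[11] Z. N. C. Ha. Exact dynamical correlation functions of Calogero–Sutherland model and one-dimensional fractional statistics. *Phys. Rev. Lett.*, 73:1574–1577, 1994.

[12] S. Kerov. Anisotropic Young diagrams and Jack symmetric functions. *Funct. Anal. Appl.*, 34:41–51, 2000. arXiv:math/9712267, whose numbering we use.

[13] F. Knop and S. Sahi. Difference equations and symmetric polynomials defined by their zeros. *Int. Math. Res. Not.*, 1996(10):473–486, 1996.

[14] I. G. Macdonald. *Symmetric Functions and Hall Polynomials*. Oxford University Press, 2nd edition, 1995.

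[15] N. Nekrasov. BPS/CFT correspondence: non-perturbative Dyson–Schwinger equations and qq-characters. *J. High Energ. Phys.*, 2016(3):181, 2016.

[16] A. Okounkov and G. Olshanski. Shifted Jack polynomials, binomial formula, and applications. *Math. Res. Lett.*, 4:69–78, 1997.

[17] A. A. Rahman. *Recursive characterisations of random matrix ensembles and associated combinatorial objects*. PhD thesis, The University of Melbourne, 2022. arXiv:2301.11428.

[18] A. A. Rahman and P. J. Forrester. Linear differential equations for the resolvents of the classical matrix ensembles. *Random Matrices: Theory Appl.*, 10:2250003, 2021.

[19] A. N. Sergeev and A. P. Veselov. Generalised discriminants, deformed Calogero–Moser–Sutherland operators and super-Jack polynomials. *Adv. Math.*, 192:341–375, 2005. arXiv:math-ph/0307036.

[20] V. Tarasov and A. Varchenko. Geometry of q-hypergeometric functions as a bridge between Yangians and quantum affine algebras. *Invent. Math.*, 128:501–588, 1997.
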